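\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\bar n}\newcommand{\bk}{\bar k}\newcommand{\bd}{\bar d}
\newcommand{\bs}{\bar s}\newcommand{\br}{\bar r}\newcommand{\bc}{\bar c}

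\begin{document}

\title{Rack-aware MSR codes for multiple failed nodes:\\ Optimal access and the limits of the cut-set bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the repair of $h$ failed nodes in one rack of an MDS array code of length $\bn u$ and dimension $\bk u+v$ from $\bd=\bk+\bs-1$ helper racks of size $u$. We construct rack-aware minimum-storage regenerating (MSR) codes with optimal access for every $h\le u-v$. For $v>0$, such codes were known for $h=1$ and $h=u-v$. For $h=1$ we reduce the node size from $\theta^{\bn}$ to $\theta^{\lceil\bn/\theta\rceil}$, where $\theta=\bs(u-v)$, over a field of linear size, and we prove an essentially matching lower bound.

We also show that the cut-set bound cannot be attained, even by nonlinear codes, unless $h(1-(1-1/\bs)^{\bk})\le u-v$. This condition is sufficient when $\min\{\bk,\bs\}\le2$, and it is sufficient for all parameters once the exponent $\bk$ is replaced by $\bk+1$. Finally, for every $h>u-v$ we show that the least repair bandwidth of linear codes with node size $l$ is $\bd h^2l/((\bs-1)h+u-v)$, up to an additive error of at most $hl$.
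\end{abstract}

\section{Introduction}

An erasure code for distributed storage is judged in part by the cost of rebuilding lost nodes. Dimakis et al.\ \cite{dimakis} measured this cost by the repair bandwidth, the amount of data downloaded for the repair, and bounded it from below by a cut-set argument. Maximum distance separable (MDS) codes that meet their bound are called minimum-storage regenerating (MSR) codes. Two further costs are the number of symbols read on the helpers, called the access, and the number of symbols per node, called the node size. For homogeneous storage these costs are well understood. Codes with optimal bandwidth and access exist for any number of failed nodes \cite{yebarg}. For one failed node, the lower bounds on the node size of optimal-access codes \cite{twb,bvk} are essentially met by the constructions in \cite{yebarg2,svk,rkv,lwhy}.

In the rack-aware model \cite{hu,hou}, the $n=\bn u$ nodes are placed in $\bn$ racks of size $u$. The nodes of a rack may process their data jointly, and only traffic between racks is counted. Write the code dimension as $k=\bk u+v$ with $0\le v<u$. Suppose that $h$ nodes of one rack are repaired from $\bd$ helper racks, and let $\bs=\bd-\bk+1$. If $v=0$, homogeneous codes are already optimal, so the case of interest is $v>0$. Chen and Barg \cite{chenbarg} gave explicit rack-aware MSR codes for $h=1$ and all parameters, and stated the cut-set bound for general $h$. Codes with smaller node size were given in \cite{hlh,zz}.

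The access of rack-aware MSR codes was bounded from below in \cite{chenbarg,li} for $h=1$, and by Wang and Chen \cite{wc} for all $h$ and $\bd$. Wang and Chen attained their bound for $h=1$ by array codes of node size $(\bs(u-v))^{\bn}$, and for $h=u-v$ by Reed--Solomon codes. The array codes of Wang, Zheng, Li and Tang \cite{wzlt} and of Zhao, Wu and Cheng \cite{zwc} have optimal bandwidth for $h\le u-v$ and optimal access for $h=u-v$, the latter with node size $\bs^{\lceil\bn/\bs\rceil}$. For $h>u-v$ their schemes do not meet the cut-set bound. Wang and Chen asked for codes with optimal access, or at least optimal bandwidth, for every $h\le\min\{u,\bs u-v\}$. To our knowledge, optimal access for $1<h<u-v$ and optimal bandwidth for $h>u-v$ have both remained open.

\subsection{Main results}

Put $\eta=u-v$, $\rho=1-1/\bs$ and $\theta=\bs\eta/h$. Our first result is a family of optimal-access codes for every $h\le\eta$ and all values of the other parameters (Theorem~\ref{thm:main}). When $\theta$ is an integer, their node size is $\theta^{\lceil\bn/\theta\rceil}$. Theorem~\ref{thm:size} shows that this is essentially the least possible at high rate, for linear schemes whose accessed symbols do not depend on the set of helper racks. When $h\mid\eta$, and in particular when $h=1$, a field of size $O(n)$ suffices for fixed $u$ and $\bs$ (Theorem~\ref{thm:small}). For example, with $n=40$, $k=31$, $u=5$, $\bd=7$ and $h=1$, the node size is $8$, against $8^8$ in \cite{wc}.

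Our second result shows that the codes asked for in \cite{wc} do not exist in the full range of $h$. Every rack-aware MSR code, linear or not, satisfies
\begin{equation}\label{eq:range}
h\,(1-\rho^{\bk})\le\eta
\end{equation}
(Theorem~\ref{thm:range}). This settles the question whenever $\bk\ge\bs\ln(\eta+1)$: optimal bandwidth and optimal access are then each attainable if and only if $h\le\eta$. For smaller $\bk$ one can go beyond $\eta$. We attain the cut-set bound whenever $h(1-\rho^{\bk+1})\le\eta$, and in the whole range \eqref{eq:range} if $\min\{\bk,\bs\}\le2$ (Theorem~\ref{thm:beyond}). If $\bk,\bs\ge3$, linear codes cannot reach equality in \eqref{eq:range} (Proposition~\ref{prop:strict}). We attain optimal access whenever $h(1-\rho^{\bn})\le\eta$ (Theorem~\ref{thm:oa-beyond}).

Our third result identifies what replaces the cut-set bound for $h>\eta$. For linear codes of node size $l$, with $\bs$ fixed and $\bd$ growing, the optimal download per helper rack tends to $h^2l/((\bs-1)h+\eta)$, which exceeds the cut-set value $hl/\bs$ (Corollary~\ref{cor:bw}).

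\subsection{Organization}

Section~\ref{sec:ps} describes the model and Section~\ref{sec:bounds} contains the bounds. The optimal-access codes are constructed in Section~\ref{sec:oa}, and the codes with optimal bandwidth for $h>u-v$ in Section~\ref{sec:beyond}. Section~\ref{sec:con} lists what remains open. Two proofs are deferred to the appendices.

\section{Problem statement}\label{sec:ps}

Write $[m]=\{1,\dots,m\}$. An $(n,k,l)$ MDS array code over a finite field $F$ is a set $\cC\subset(F^l)^n$ of $|F|^{kl}$ codewords in which any $k$ coordinates determine the codeword. The coordinates are called nodes. Linearity is assumed only where stated. The nodes are divided into racks of size $u$, indexed by $[\bn]$. We assume $1\le\bk\le\bd\le\bn-1$ and $1\le h\le\min\{u,\bs u-v\}$. We keep the notation $\bs,\eta,\rho,\theta$ from the introduction, and put $\br=\bn-\bk$ and
\[
r=n-k=(\br-1)u+\eta .
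\]

\subsection{Optimal repair}

Let $\cF$ be a set of $h$ failed nodes in one rack, the host rack, and let $\cR$ be a set of $\bd$ other racks. The remaining $\br-\bs$ racks are called idle. In a repair scheme, each rack $e\in\cR$ computes a message of $\beta_e$ symbols from its content. The failed nodes must be a function of these messages and of the local nodes, that is, the $u-h$ surviving nodes of the host rack. The repair bandwidth $\beta=\sum_{e\in\cR}\beta_e$ obeys the cut-set bound \cite{chenbarg,wc}
\begin{equation}\label{eq:cut}
\beta\ge\bd hl/\bs .
\end{equation}
We call $\cC$ a \emph{rack-aware MSR code for $h$ failed nodes} if \eqref{eq:cut} is attained for every $\cF$ and $\cR$.

\subsection{Optimal access}

Suppose that the messages depend only on a fixed set of $\alpha_j$ symbols of each node $j$ in the helper racks, and let $\alpha=\sum_j\alpha_j$. Wang and Chen \cite{wc} proved that linear schemes with $\beta_e=hl/\bs$ for all $e$ satisfy
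\begin{equation}\label{eq:acc}
\alpha\ge\bd ul/\theta .
\end{equation}
We adopt their definition.

\begin{definition}
A linear rack-aware MSR code for $h$ failed nodes has \emph{optimal access} if, for every $\cF$ and $\cR$, it has a linear repair scheme with $\beta_e=hl/\bs$ and $\alpha_j=l/\theta$ for all helper racks $e$ and all their nodes $j$.
\end{definition}

We describe linear schemes through the dual code. A \emph{repair space} for $(\cF,\cR)$ is a subspace $W\subset\cC^\perp$ that vanishes on the idle racks and projects bijectively onto the coordinates $(F^l)^h$ of the failed nodes. Let $\pi_e$ be the projection onto rack $e$. A repair space gives a scheme in which rack $e$ sends the inner products of its content with a basis of $\pi_e(W)$, and reads the symbols in the support of $\pi_e(W)$. Conversely, in any linear scheme the $hl$ equations expressing the failed symbols span a repair space whose costs are no larger.

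A linear code of dimension $kl$ is MDS if and only if no nonzero dual codeword vanishes on $r$ nodes. In that case the dual codewords supported on any given $\bk+1$ racks form a space of dimension $\eta l$.

\section{The bounds}\label{sec:bounds}

Let the codeword $c$ be uniformly distributed, and take entropies to the base $|F|$. We write $\bc_e$ for the content of rack $e$ and use sets as indices to denote tuples. Any $k$ nodes are independent and uniform, so
\begin{equation}\label{eq:mi}
I(\bc_e;\bc_{\cI})=(\bk+1)ul-kl=\eta l\qquad\text{if }|\cI|=\bk,\ e\notin\cI .
\end{equation}

We first observe that the trade-off between bandwidth and access found in \cite{wc} does not need linearity.

\begin{proposition}\label{prop:trade}
Every repair scheme of an MDS array code satisfies
\begin{equation}\label{eq:trade}
(\bs-1)\beta+\frac{\eta}{u}\,\alpha\ge\bd hl .
\end{equation}
In particular, \eqref{eq:acc} holds for every scheme that attains \eqref{eq:cut}.
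\end{proposition}

\begin{proof}
Split $\cR$ into a set $\cB$ of $\bk-1$ racks, a set $\cS$ of $\bs-1$ racks, and one further rack. Let $\cU$ consist of $\eta$ nodes of that rack. Its other $v$ nodes, the racks in $\cB$ and the host rack make up $k$ nodes. Given the surviving nodes among these, the failed nodes have entropy $hl$, and they are determined by the messages from $\cS$ and the symbols read in $\cU$. Hence $hl\le\sum_{e\in\cS}\beta_e+\sum_{j\in\cU}\alpha_j$. Averaging over all choices gives \eqref{eq:trade}.
\end{proof}

The remaining bounds compare schemes for different host racks. Fix a set $\cF_i$ of $h$ nodes in each rack $i$, and let $\cL_i$ be the set of its other nodes. Let $\cN$ be a set of $\bd+1=\bk+\bs$ racks. For each $i\in\cN$, fix a scheme that repairs $\cF_i$ from $\cN\setminus\{i\}$, and let $m_e^i$ be the message of rack $e$ in this scheme. In this section all racks lie in $\cN$ unless stated otherwise.

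\subsection{The number of failed nodes}

We show that the messages sent by one rack to $\bk$ different hosts have large joint entropy, while \eqref{eq:mi} limits this entropy to $\eta l$. For linear homogeneous MSR codes, a growth estimate of this form is due to Goparaju et al.\ \cite{goparaju}, who used it to bound the secrecy capacity. Entropy properties like those in the next lemma appear in \cite{huang}.

\begin{lemma}\label{le:msg}
Suppose that the scheme for host $i$ attains \eqref{eq:cut}. Let $i\in\cI$ and $e,e'\notin\cI$.
\begin{enumerate}
\item[(a)] If $|\cI|=\bk$, then $m_e^i$ is a function of $\bc_{\cI}$.
\item[(b)] If $|\cI|=\bk-1$, then $m_e^i$ is a function of $(\bc_{\cI},m_{e'}^i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT=\cN\setminus\cI$. Given $c_{\cL_i}$ and $\bc_{\cI\setminus\{i\}}$, the failed nodes have entropy $hl$ and are determined by $m_{\cT}^i$. Therefore
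\begin{equation}\label{eq:msg}
0\le H(m_{\cT}^i\mid\bc_{\cI})=H(m^i_{\cT}\mid c_{\cL_i},\bc_{\cI\setminus\{i\}})-hl\le\sum_{e\in\cT}H(m_e^i)-hl .
\end{equation}
For $|\cI|=\bk$, the set $\cT$ ranges over all $\bs$-sets of helper racks, and the average of the right-hand side is at most $\bs\beta/\bd-hl=0$. So it is always zero, which proves (a).

In case (b) we have $\bk\ge2$, hence $\bs<\bd$. Since the sums over all $\bs$-sets equal $hl$, every message has entropy $hl/\bs$. Now $|\cT|=\bs+1$, and \eqref{eq:msg} gives $H(m_{\cT}^i\mid\bc_{\cI})\le hl/\bs$. But already $H(m_{e'}^i\mid\bc_{\cI})=hl/\bs$, because $\bc_{e'}$ is independent of $\bc_{\cI}$.
\end{proof}

\begin{theorem}\label{thm:range}
Every rack-aware MSR code for $h$ failed nodes, linear or not, satisfies $h(1-\rho^{\bk})\le\eta$.
\end{theorem}

\begin{proof}
Write $m_e^{\cI}=(m_e^i)_{i\in\cI}$. Let $\phi_p$ be the average of $H(m_e^{\cI})$ over all $p$-sets $\cI$ and all $e\notin\cI$, so that $\phi_0=0$.

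Let $p\le\bk-1$. Choose $\cI\subset\cB$ with $|\cI|=p$ and $|\cB|=\bk-1$, choose $i\notin\cB$, and let $\cT$ consist of the remaining $\bs$ racks. By Lemma~\ref{le:msg}(b), applied to each host in $\cI$, the messages $m_e^{\cI}$ with $e\in\cT$ are functions of $(\bc_{\cB},m_i^{\cI})$. Hence
\begin{equation}\label{eq:step}
hl-H(m_i^{\cI})\le H(c_{\cF_i}\mid c_{\cL_i},\bc_{\cB},m_i^{\cI})
\le H(m_{\cT}^i\mid\bc_{\cB},m_i^{\cI})\le\sum_{e\in\cT}H(m_e^i\mid m_e^{\cI}).
\end{equation}
Averaging over $(\cI,\cB,i)$ gives $hl-\phi_p\le\bs(\phi_{p+1}-\phi_p)$, that is, $hl-\phi_{p+1}\le\rho(hl-\phi_p)$. Thus $\phi_{\bk}\ge hl(1-\rho^{\bk})$.

If $|\cI|=\bk$, then $m_e^{\cI}$ is a function of $\bc_e$ and, by Lemma~\ref{le:msg}(a), also a function of $\bc_{\cI}$. So $\phi_{\bk}\le\eta l$ by \eqref{eq:mi}.
\end{proof}

\subsection{The repair bandwidth for $h>u-v$}

For the rest of this section the code and the schemes are linear. Let $D$ be the space of dual codewords supported on $\cN$, and let $W_i\subset D$ be the repair space for host $i$.

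For $h=u$, the next bound follows from the trade-off for linear regenerating codes with $k=d=n-1$ \cite{pk,emt}. For $h<u$, the dimension of $D$ is too large for that trade-off to give it. We use instead a chain of subspaces of greatest density, in the manner of the Harder--Narasimhan filtration.

\begin{theorem}\label{thm:bw}
Let $\bs\ge2$. If a linear MDS array code has linear repair schemes of bandwidth at most $\beta$ for all $\cF$ and $\cR$, then
\[
\beta\ge(\bd+1)\frac{h^2l}{(\bs-1)h+\eta}-hl .
\]
\end{theorem}

\begin{proof}
For a subspace $A\subset D$ put
\[
\varphi(A)=\frac1{\bd+1}\sum_{i\in\cN}\dim(W_i\cap A),\qquad
\psi(A)=\frac1{\bd+1}\sum_{e\in\cN}\dim\pi_e(A).
\]
The map $\pi_e$ is injective on $W_e$, and the projection of $D$ onto any $\bs-1$ racks has a kernel of dimension $\eta l$. Hence
\begin{equation}\label{eq:psi}
\psi(A)\ge\varphi(A),\qquad\psi(A)\ge\frac{\dim A-\eta l}{\bs-1}.
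\end{equation}

Build a chain $0=D_0\subset D_1\subset\dots\subset D_q=D$ by choosing $D_p\supsetneq D_{p-1}$ to maximize
\[
w_p=\frac{\varphi(D_p)-\varphi(D_{p-1})}{d_p-d_{p-1}},\qquad d_p=\dim D_p .
\]
Maximality gives $w_1\ge\dots\ge w_q\ge w_{q+1}:=0$. We have $\varphi(A)+\varphi(B)\le\varphi(A+B)+\varphi(A\cap B)$ for all $A,B$. Taking $A=K\cap D_p$ and $B=D_{p-1}$, and using maximality again, we get for every subspace $K\subset D$
\[
\varphi(K\cap D_p)-\varphi(K\cap D_{p-1})\le w_p\big(\dim(K\cap D_p)-\dim(K\cap D_{p-1})\big).
\]
Take $K=D\cap\ker\pi_e$, sum over $p$, and subtract from $\varphi(D)=\sum_pw_p(d_p-d_{p-1})$. This gives
\[
\frac1{\bd+1}\sum_{i\in\cN}\dim\pi_e(W_i)\ge\sum_pw_p\big(\dim\pi_e(D_p)-\dim\pi_e(D_{p-1})\big).
\]
Since $\sum_e\dim\pi_e(W_i)\le hl+\beta$ for each $i$, averaging over $e$ and summing by parts yields
\begin{equation}\label{eq:abel}
\frac{hl+\beta}{\bd+1}\ge\sum_p(w_p-w_{p+1})\,\psi(D_p).
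\end{equation}

Let $w(x)=w_p$ on $(d_{p-1},d_p]$ and $w(x)=0$ for $x>d_q$. Put $a(x)=\int_0^xw$, so that $a(d_p)=\varphi(D_p)$ and $a(\infty)=hl$. By continuity there is $x_0>0$ with $x_0=(\bs-1)a_0+\eta l$, where $a_0=a(x_0)$. Define a continuous function by $\xi(x)=a(x)$ for $x\le x_0$ and $\xi(x)=(x-\eta l)/(\bs-1)$ for $x\ge x_0$. By \eqref{eq:psi}, $\psi(D_p)\ge\xi(d_p)$. So the right-hand side of \eqref{eq:abel} is at least
\[
\int_0^\infty w\,\xi'=\int_0^{x_0}w^2+\frac{hl-a_0}{\bs-1}
\ge\frac{a_0^2}{(\bs-1)a_0+\eta l}+\frac{hl-a_0}{\bs-1}
\ge\frac{(hl)^2}{(\bs-1)hl+\eta l}.
\]
The first inequality is Cauchy--Schwarz. The second holds because $a\mapsto a^2/((\bs-1)a+\eta l)$ has derivative at most $1/(\bs-1)$.
\end{proof}

\subsection{Codes with optimal access}

Put $S_e^i=\pi_e(W_i)$ for $e\ne i$. For every set $\cT$ of $\bs$ racks, the projection $\pi_{\cT}$ is injective on $D$. So $\sum_{e\in\cT}\dim S_e^i\ge hl$ for $i\notin\cT$. If the schemes attain \eqref{eq:cut}, averaging over $\cT$ shows that equality holds, and therefore
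\begin{equation}\label{eq:direct}
\pi_{\cT}(W_i)=\bigoplus_{e\in\cT}S_e^i,\qquad|\cT|=\bs,\ i\notin\cT .
\end{equation}
By injectivity, \eqref{eq:direct} extends to sums and intersections of the spaces $W_i$ with $i\notin\cT$.

Part (a) of the next theorem is the rack-aware counterpart of the bound of Balaji, Vajha and Kumar \cite{bvk}, and follows their idea of intersecting the accessed sets.

\begin{theorem}\label{thm:size}
Let $v>0$, and let $\cC$ have optimal access for $h$ failed nodes. Put $N=\bn-1$ if the symbols read on a helper node do not depend on the choice of the other helper racks, and $N=\bd$ otherwise.
\begin{enumerate}
\item[(a)] If $h\le\eta$, then $l\ge\theta^{\min\{\lceil N/\theta\rceil,\,\bk-1\}}$.
\item[(b)] If $\bk\ge2$, then $h\le\eta\,(1+(\bs-1)/N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $1\le|\cI|\le\bk$ and $e\notin\cI$, and extend $\cI$ to a $\bk$-set $\cI'$ not containing $e$. By \eqref{eq:direct}, every element of $\sum_{i\in\cI}S_e^i$ is the projection of a dual codeword supported on $\cI'\cup\{e\}$. Such a codeword is zero if it vanishes on $\eta$ nodes of rack $e$. So the projection onto any set $\cU$ of $\eta$ nodes of rack $e$ is injective on this sum. As $\dim S_e^i=\eta l/\theta$, it maps $S_e^i$ onto the span of the coordinates read in $\cU$ for host $i$.

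It follows that $\dim\bigcap_{i\in\cI}S_e^i$ is the number of symbols in $\cU$ that are read for all hosts in $\cI$. Since $\cU$ is arbitrary and $\eta<u$, all nodes of rack $e$ contain the same number $a_e(\cI)$ of such symbols. By \eqref{eq:direct}, for every $\bs$-set $\cT$ disjoint from $\cI$,
\begin{equation}\label{eq:cap}
\dim\bigcap_{i\in\cI}S_e^i=\eta\,a_e(\cI),\qquad\dim\bigcap_{i\in\cI}W_i=\eta\sum_{e\in\cT}a_e(\cI).
\end{equation}

Now let $1\le|\cI|\le\bk-1$ and $i'\notin\cI$. The space $W_{i'}\cap\bigcap_{i\in\cI}W_i$ projects injectively into $\bigcap_{i\in\cI}S_{i'}^i$. It also projects injectively to the $h$ nodes of $\cF_{i'}$, where it is supported on $a_{i'}(\cI)$ symbols per node. Hence, for every $\bs$-set $\cT$ disjoint from $\cI\cup\{i'\}$,
\begin{equation}\label{eq:shrink}
\eta\sum_{e\in\cT}a_e(\cI\cup\{i'\})\le\min\{h,\eta\}\,a_{i'}(\cI).
\end{equation}
When $N=\bn-1$, the numbers $a_e(\cI)$ do not depend on $\cN$, so these relations hold for racks anywhere in $[\bn]$. In both cases we may thus work with $N+1$ racks.

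(a) We may assume $\bk\ge2$. If $|\cI|\le\bk-1$, more than $\bs$ racks lie outside $\cI$, so \eqref{eq:cap} shows that $a_e(\cI)$ does not depend on $e$. Then \eqref{eq:shrink} and induction give $a_e(\cI)\le l/\theta^{|\cI|}$. Each node has $N$ accessed sets of size $l/\theta$, so some symbol lies in at least $\lceil N/\theta\rceil$ of them. Hence $a_e(\cI)\ge1$ for some $\cI$ of size $\min\{\lceil N/\theta\rceil,\bk-1\}$.

(b) By \eqref{eq:shrink}, the average of $a_e(\{i,i'\})$ over distinct $e,i,i'$ is at most $l/(\theta\bs)$. Take a node for which the average over $i,i'$ is at most this value. The Cauchy--Schwarz inequality, applied to the number of accessed sets containing each of its symbols, gives
\[
\Big(\frac{Nl}{\theta}\Big)^2\le l\Big(\frac{Nl}{\theta}+\frac{N(N-1)l}{\theta\bs}\Big).
\]
Since $\bs/\theta=h/\eta$, this is the claim.
\end{proof}

\section{The optimal-access constructions}\label{sec:oa}

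We give a general construction over large fields, followed by a construction over fields of linear size for $h\mid\eta$. In both, several racks share one digit of the symbol index, as nodes do in the homogeneous codes of \cite{yebarg2,svk,rkv,lwhy}. In the code of \cite{wc}, each rack has its own $\theta$-ary digit.

\subsection{The general construction}

As in \cite{rkv,hlh}, we choose coefficients generically. Suppose that finitely many matrices have entries that are polynomials in some variables, and that each has full column rank for some value of the variables. Then a product of suitable minors is a nonzero polynomial. So all the matrices have full column rank at a common point once $|F|$ exceeds its degree. Below, ``sufficiently large'' refers to a bound that depends only on the code parameters.

The next lemma allows us to specify only those parity checks that are needed for repair.

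\begin{lemma}\label{le:complete}
Let $|F|>\binom nk$, and let $D\subset(F^l)^n$ be a subspace in which no nonzero vector vanishes on $r$ nodes. Then $D\subset\cC^\perp$ for some linear $(n,k,l)$ MDS array code $\cC$.
\end{lemma}

\begin{proof}
For a $k$-set $\cJ$ of nodes, let $E_{\cJ}$ be the space of vectors supported on $\cJ$. By hypothesis $D\cap E_{\cJ}=0$. If $\dim D<rl$, the $\binom nk$ subspaces $D+E_{\cJ}$ are proper, so they do not cover $(F^l)^n$. Adjoining a vector outside their union to $D$ preserves the hypothesis. Repeat until the dimension is $rl$.
\end{proof}

Fix an integer $t$ with $\eta\le t\le u$, and put
\[
\theta_t=\frac{(\bs-1)t+\eta}{h},\qquad\nu=(\br-1)t+\eta=h\theta_t+(\br-\bs)t .
\]
Note that $\theta_\eta=\theta$. Let $Y$ be a vector space with a fixed basis, and let $Y'\subset Y$ be a coordinate subspace, identified with a coordinate subspace of $F^l$. Let $L_1,\dots,L_{\bn}\subset Y'$ be coordinate subspaces of dimension $l/\theta_t$. The coordinates of $L_i$ will be the symbols read when rack $i$ is the host. A linear map between two of the spaces $Y',Y,F^l$ is \emph{$e$-admissible} if it maps $L_i$ into $L_i$ for every $i\ne e$. The $e$-admissible maps form a vector space.

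\begin{construction}\label{con:gen}
For each rack $e$ and each node $j$ in it, choose $e$-admissible maps $M_{e,z,w}\colon Y'\to Y$ and $P_{j,z}\colon Y\to F^l$, where $z\in[t]$ and $w\in[\nu]$. For $x\in(Y')^\nu$ put
\[
y_{e,z}(x)=\sum_{w=1}^{\nu}M_{e,z,w}x_w,\qquad\Phi_j(x)=\sum_{z=1}^tP_{j,z}\,y_{e,z}(x).
\]
The prescribed parity checks are the vectors $\Phi(x)=(\Phi_j(x))_j\in(F^l)^n$.
\end{construction}

\begin{lemma}\label{le:gen}
Suppose that for every rack $e$ there are $e$-admissible maps $M_{z,w}\colon Y'\to Y$ and $P_{g,z}\colon Y\to F^l$, with $z\in[t]$, $w\in[h\theta_t]$ and $g\in[h]$, such that
\begin{equation}\label{eq:host}
L_e^{h\theta_t}\to(F^l)^h,\qquad x\mapsto\Big(\sum_{z,w}P_{g,z}M_{z,w}x_w\Big)_{g\in[h]}
\end{equation}
is bijective. If $F$ is sufficiently large, there is a linear MDS array code in which any $h$ nodes of any rack $i$ can be repaired from any $\bd$ helper racks by downloading $tl/\theta_t$ symbols per rack and reading only the coordinates of $L_i$ on each helper node.
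\end{lemma}

\begin{proof}
We impose two kinds of conditions on Construction~\ref{con:gen}, and check that each condition can be met on its own.

\emph{1) The MDS property:} For every $r$-set $\cJ$ of nodes, we require $x\mapsto(\Phi_j(x))_{j\in\cJ}$ to be injective. The set $\cJ$ contains $\nu$ nodes $j_1,\dots,j_\nu$ with at most $t$ in each rack. This is clear if $\br$ racks each contain at least $t$ nodes of $\cJ$. Otherwise, discarding the excess nodes leaves at least $r-(\br-1)(u-t)=\nu$. If $j_w$ is the $z$th chosen node of rack $e$, let $M_{e,z,w}$ be the inclusion and $P_{j_w,z}$ the coordinate projection onto $Y'$. Let all other maps be zero. Then $\Phi_{j_w}(x)=x_w$.

\emph{2) The repair property:} For every $(\cF,\cR)$ with host $i$, we require that $x\in L_i^\nu$ be determined by the $\Phi_j(x)$ with $j\in\cF$ and the $y_{e,z}(x)$ with $e$ idle. To meet this condition, use inclusions to make the $(\br-\bs)t$ values $y_{e,z}(x)$ of the idle racks equal to the $x_w$ with $w>h\theta_t$. In the host rack use the maps in \eqref{eq:host}, and zero maps for $w>h\theta_t$.

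Over a sufficiently large field all these conditions hold together. By Lemma~\ref{le:complete}, the image of $\Phi$ lies in the dual of an MDS code. Given $(\cF,\cR)$ with host $i$, let
\[
W=\{\Phi(x)\mid x\in L_i^\nu,\ y_{e,z}(x)=0\text{ for all idle }e\text{ and all }z\}.
\]
For $e\ne i$ and $x\in L_i^\nu$ we have $y_{e,z}(x)\in L_i$. So the vectors $x$ defining $W$ form a space of dimension at least $(\nu-(\br-\bs)t)\,l/\theta_t=hl$. By 2), this space maps injectively, hence bijectively, to the failed nodes. Thus $W$ is a repair space. On a helper rack $e$, the vector $\Phi(x)$ is a linear function of $(y_{e,z}(x))_z\in L_i^t$, and each $\Phi_j(x)$ lies in $L_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\max\{h,\eta\}\le t\le u$, and write $\theta_t=b/a$ in lowest terms. Over every sufficiently large field there is a linear MDS array code with
\[
l=b^{\lceil\bn/\lfloor\theta_t\rfloor\rceil}
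\]
that repairs any $h$ nodes of a rack from any $\bd$ helper racks by downloading $tl/\theta_t$ symbols per rack and reading $l/\theta_t$ symbols per node. It attains \eqref{eq:trade} with equality. For $h\le\eta$ and $t=\eta$, it is a rack-aware MSR code with optimal access.
\end{theorem}

\begin{proof}
We have $\theta_t\ge1$. Let $m=\lceil\bn/\lfloor\theta_t\rfloor\rceil$ and $Y=Y'=F^l=(F^b)^{\otimes m}$. Choose coordinate subspaces $E_1,\dots,E_{\lfloor\theta_t\rfloor}\subset F^b$ of dimension $a$ with disjoint supports. Label the racks by distinct pairs $(p,q)\in[\lfloor\theta_t\rfloor]\times[m]$. For $e=(p,q)$, let $L_e$ be the tensor product with $E_p$ in factor $q$ and $F^b$ in all other factors.

The spaces $E_p^{h\theta_t}$ and $(F^b)^h$ both have dimension $hb$. Take an isomorphism between them, and extend each of its blocks $E_p\to F^b$ by zero on the other basis vectors. Acting on factor $q$, these blocks give $e$-admissible maps $M_{z,w}$ for $z\le h$. Let $P_{g,g}$ be the identity and let the remaining maps be zero. Then \eqref{eq:host} is bijective, and Lemma~\ref{le:gen} applies. The last two claims follow by substitution.
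\end{proof}

Suppose that $h\le\eta=t$, that $v>0$, and that $\theta$ is an integer with $\lceil\bn/\theta\rceil<\bk$. The accessed symbols depend only on the host rack. By Theorem~\ref{thm:size}(a), the node size $\theta^{\lceil\bn/\theta\rceil}$ is the least possible for such schemes unless $\bn\equiv1\pmod\theta$, in which case it is within a factor $\theta$ of the least. For $\bd=\bn-1$ this applies to all optimal-access codes.

One code can also have optimal access for all $h\le\eta$ at once, with the node size $(\bs\eta)^{\bn}$ used in \cite{wc} for $h=1$. Take $t=\eta$, give each rack $e$ its own factor $F^{\bs\eta}$, and let its maps act on that factor only. For each $h$, define $L_e$ by the first $h$ coordinates of this factor. The number $\nu$ does not depend on $h$, and all the special choices of maps above have the required form. So the conditions for all $h$ can be imposed together.

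Optimal access is possible for some $h>\eta$ as well. We omit the parity checks that no host uses.

\begin{theorem}\label{thm:oa-beyond}
If $h>\eta$ and $h(1-\rho^{\bn})\le\eta$, then over every sufficiently large field there is a rack-aware MSR code with optimal access for $h$ failed nodes and $l=\eta\bs^{\bn}$.
\end{theorem}

\begin{proof}
Take $t=\eta$ and $Y=F^h\otimes(F^{\bs})^{\otimes\bn}$. Let $L_e$ be spanned by the basis tensors that have the first basis vector in the $e$th factor $F^{\bs}$, and let $Y'=\sum_eL_e$. Then $\dim L_e=h\bs^{\bn-1}=l/\theta$ and $\dim Y'=h\bs^{\bn}(1-\rho^{\bn})\le l$.

Identify $[h\theta]$ with $[\eta]\times[\bs]$. Let $M_{z,(z',p)}$ be the cyclic shift by $p$ of the $e$th factor if $z=z'$, and zero otherwise. These maps are $e$-admissible and send $L_e^{h\theta}$ bijectively onto $Y^\eta$. Since $\dim Y^\eta=hl$ and $\eta\le h$, there is an isomorphism $Y^\eta\to(F^l)^h$ that maps the $z$th copy of $Y'$ identically into the $z$th copy of $F^l$ for every $z\in[\eta]$. Its blocks $P_{g,z}$ restrict to the identity or to zero on $Y'$, so they are $e$-admissible. Apply Lemma~\ref{le:gen}.
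\end{proof}

We can now combine the constructions with the bounds.

\begin{corollary}\label{cor:iff}
Suppose that $(\eta+1)\rho^{\bk}<1$, which holds if $\bk\ge\bs\ln(\eta+1)$. The following are equivalent: (i) a rack-aware MSR code for $h$ failed nodes exists; (ii) such a code with optimal access exists; (iii) $h\le u-v$.
\end{corollary}

\begin{proof}
If $h\ge\eta+1$, then $h(1-\rho^{\bk})>\eta$. So (i) implies (iii) by Theorem~\ref{thm:range}. Theorem~\ref{thm:main} shows that (iii) implies (ii), and (ii) clearly implies (i).
\end{proof}

\begin{corollary}\label{cor:bw}
Let $h>\eta$ and $\gamma=h^2/((\bs-1)h+\eta)$. The infimum of the worst-case value of $\beta/l$, over all linear MDS array codes with linear repair schemes, lies between $(\bd+1)\gamma-h$ and $\bd\gamma$.
\end{corollary}

\begin{proof}
Here $\bs\ge2$. Use Theorem~\ref{thm:bw}, and Theorem~\ref{thm:main} with $t=h$.
\end{proof}

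\subsection{Codes over fields of linear size}

Assume that $h\mid\eta$, so that $\theta$ is an integer. Let $\lambda\in F$ have multiplicative order $u$. As in \cite{chenbarg}, the nodes of a rack will differ by powers of $\lambda$. As in \cite{wc}, repair uses exponents whose residues modulo $u$ are less than $\eta$. Put
\[
\cE=\{z+uw\mid0\le z<\eta,\ 0\le w<\bs\},\qquad|\cE|=h\theta .
\]
The shape of the matrices below, and the reduction of the MDS property to conditions within one group, come from Li, Wang, Hu and Ye \cite{lwhy}. They were carried over to racks, in the case $\theta=\bs$, in \cite{zwc}. Let $\epsilon_1,\dots,\epsilon_\theta$ be the standard basis of $F^\theta$. The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{le:local}
If $|F|$ exceeds a constant $C(u,\bs)$, there are invertible $\theta\times\theta$ matrices $B_1,\dots,B_\theta$ over $F$, with $B_p$ zero outside its diagonal and its $p$th column, such that:
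\begin{enumerate}
\item[(i)] for $p\ne p'$, the matrices $B_p^u$ and $B_{p'}^u$ have no common eigenvalue;
\item[(ii)] for every nonempty $\cJ\subset[\theta]\times[u]$, the block matrix $[(\lambda^gB_p)^\tau]_{(p,g)\in\cJ,\,0\le\tau<|\cJ|}$ is invertible;
\item[(iii)] for every $p$ and every $h$-set $\cG\subset[u]$, the vectors $((\lambda^gB_p)^\tau\epsilon_p)_{g\in\cG}$, $\tau\in\cE$, form a basis of $(F^\theta)^h$.
\end{enumerate}
\end{lemma}

Each $B_p$ is triangular after reordering the basis. Let $\Sigma\subset F^*$ be the set of all eigenvalues of the $B_p^u$, so that $|\Sigma|\le\theta^2$. Let $m=\lceil\bn/\theta\rceil$. Choose $\gamma_1,\dots,\gamma_m\in F^*$ so that the sets $\gamma_q^u\Sigma$ are disjoint. Each choice excludes at most $u\theta^4$ values, and $(m-1)u\theta^4<n\theta^3$. So a greedy choice succeeds if $|F|>n\theta^3$.

\begin{construction}\label{con:small}
Let $F^l=(F^\theta)^{\otimes m}$. Label the racks by distinct pairs $(p,q)\in[\theta]\times[m]$, and call $q$ the group of the rack. If $j$ is the $g$th node of rack $(p,q)$, let $A_j$ act as $\gamma_q\lambda^gB_p$ on factor $q$ and as the identity on the other factors. Define $\cC$ by the parity-check equations
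\[
\sum_j(A_j^\tau)^Tc_j=0,\qquad\tau=0,\dots,r-1 .
\]
\end{construction}

\begin{theorem}\label{thm:small}
Let $h\mid\eta$, $u\mid(|F|-1)$ and $|F|>\max\{C(u,\bs),n\theta^3\}$. Then Construction~\ref{con:small} gives a rack-aware MSR code with optimal access for $h$ failed nodes and $l=\theta^{\lceil\bn/\theta\rceil}$.
\end{theorem}

\begin{proof}
For a polynomial $f=\sum_\tau f_\tau X^\tau$ with vector or matrix coefficients, write $f(A)=\sum_\tau A^\tau f_\tau$. The dual code consists of the vectors $(f(A_j))_j$ with $f\in F^l[X]$ and $\deg f<r$. For a matrix polynomial $P$ we have $(Pf)(A)=\sum_\tau A^\tau P(A)f_\tau$. This is zero if $P(A)=0$, and it equals $P(A)f(A)$ if the coefficients of $P$ commute with $A$.

Let $\cJ$ be a set of nodes in group $q$. By (ii), there is a unique monic matrix polynomial $P_{\cJ}$ of degree $|\cJ|$ with $P_{\cJ}(A_j)=0$ for all $j\in\cJ$, and its coefficients act on factor $q$ only. Division with remainder and (ii) show that $f\mapsto(f(A_j))_{j\in\cJ}$ induces an isomorphism
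\begin{equation}\label{eq:iso}
F^l[X]/P_{\cJ}F^l[X]\to(F^l)^{\cJ},
\end{equation}
under which $X$ acts as $A_j$ on the $j$th component.

We claim that $P_{\cJ}(A_{j'})$ is invertible for every node $j'$ of another group. Let $\xi$ be an eigenvalue of $A_{j'}$. It is not an eigenvalue of any $A_j$ with $j\in\cJ$, so $X-\xi$ acts surjectively in \eqref{eq:iso}. Thus every constant vector has the form $(X-\xi)f+P_{\cJ}f'$. Setting $X=\xi$ shows that $P_{\cJ}(\xi)$ is invertible. Since $A_{j'}$ is triangular on its own factor, $P_{\cJ}(A_{j'})$ is block triangular with diagonal blocks given by the matrices $P_{\cJ}(\xi)$. This proves the claim.

\emph{1) The MDS property:} Suppose that $f(A_j)=0$ on $r$ nodes, and let $\cJ_q$ be the set of those in group $q$. By \eqref{eq:iso}, $f=P_{\cJ_1}f'$. By the claim, $f'(A_j)=0$ on $\cJ_2,\dots,\cJ_m$. Continuing, we get $f=P_{\cJ_1}\cdots P_{\cJ_m}f''$. The product is monic of degree $r$, so $\deg f<r$ forces $f=0$.

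\emph{2) The bandwidth and access properties:} Let $(p,q)$ be the host rack. Let $L\subset F^l$ be the coordinate subspace with $\epsilon_p$ in factor $q$. It has dimension $l/\theta$ and is preserved by $A_j$ for every node $j$ outside the host rack. If $j$ lies in another rack $e$ of group $q$, then $A_j^u$ acts on $L$ as a scalar $\mu_e$.

For $q'\ne q$, let $\cJ_{q'}$ be the set of nodes in the idle racks of group $q'$. Define
\[
P=\prod_{q'\ne q}P_{\cJ_{q'}}\cdot\prod_{e\text{ idle, in group }q}(X^u-\mu_e).
\]
The factors commute, and their coefficients preserve $L$. Since $\cJ_{q'}$ is a union of racks, uniqueness gives $P_{\cJ_{q'}}(\lambda X)=P_{\cJ_{q'}}(X)$. So $P$ is a polynomial in $X^u$, of degree $u(\br-\bs)$ in $X$. Let $W$ be the space of dual codewords given by
\[
f=P\tilde f,\qquad\tilde f=\sum_{\tau\in\cE}\tilde f_\tau X^\tau,\quad\tilde f_\tau\in L .
\]
Here $\deg f\le u(\br-\bs)+u(\bs-1)+\eta-1=r-1$, and $f(A_j)=0$ on the idle racks.

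On the host rack, $f(A_j)=P(A_j)\tilde f(A_j)$, and $P(A_j)$ is invertible by the claim and (i). By (iii), the map $\tilde f\mapsto(\tilde f(A_j))_{j\in\cF}$ is bijective. So $W$ is a repair space.

Finally, write $f=\sum_{z=0}^{\eta-1}X^zg_z(X^u)$ with $g_z\in L[X]$. On a helper node, $f(A_j)=\sum_zA_j^zg_z(A_j^u)\in L$. The $\eta$ vectors $g_z(A_j^u)\in L$ depend only on the rack of $j$. Hence each helper rack sends $\eta l/\theta=hl/\bs$ symbols and reads $l/\theta$ symbols per node.
\end{proof}

\section{The construction for more than $u-v$ failed nodes}\label{sec:beyond}

In this section we drop the access requirement and show that Theorem~\ref{thm:range} is sharp or nearly so. The case $\bs=1$ is covered by Theorem~\ref{thm:main}, so let $\bs\ge2$. We first reduce the problem to one with a single vector space per rack.

\begin{definition}
A \emph{$(\mu,\sigma,\delta)$-template} is a family of subspaces $X_1,\dots,X_{\bn}$ of a vector space $M$, each of dimension at most $\mu$, with the following properties. Write $D_{\cQ}$ for the kernel of the summation map $\bigoplus_{e\in\cQ}X_e\to M$.
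\begin{enumerate}
\item[(T1)] $D_{\cQ}=0$ if $|\cQ|=\bk$, and $\dim D_{\cQ}\le\delta$ if $|\cQ|=\bk+1$.
\item[(T2)] For every $i$ and every $\bd$-set $\cR$ not containing $i$, there are subspaces $S_e\subset X_e$ of dimension at most $\sigma$ with $\dim(X_i\cap\sum_{e\in\cR}S_e)\ge\bs\sigma$.
\end{enumerate}
\end{definition}

We use the rank form of Rado's theorem \cite{rado,perfect}. Given subspaces $A_e$ of a vector space and integers $n_e\ge0$, the largest dimension that can be spanned by choosing at most $n_e$ vectors from each $A_e$ is
\begin{equation}\label{eq:rado}
\min_{\cQ}\Big(\sum_{e\in\cQ}n_e+\dim\sum_{e\notin\cQ}A_e\Big).
\end{equation}

\begin{lemma}\label{le:lift}
Suppose that a $(\mu,\sigma,\delta)$-template exists over a sufficiently large field, and let $l=\bs\sigma$. If $h\mu\le ul$ and $h\delta\le\eta l$, then there is a linear rack-aware MSR code for $h$ failed nodes with node size $l$.
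\end{lemma}

\begin{proof}
Taking the direct sum of $h$ copies gives a $(ul,hl/\bs,\eta l)$-template. Adding a rack to $\cQ$ increases $\dim D_{\cQ}$ by at most $ul$. So (T1) gives
\begin{equation}\label{eq:DQ}
\dim D_{\cQ}\le l\max\{0,|\cQ|u-k\}\qquad\text{for all }\cQ .
\end{equation}
For each node $j$ of rack $e$ choose a linear map $P_j\colon X_e\to F^l$. For $x\in D_{[\bn]}$ put $\Phi_j(x)=P_jx_e$.

Let $\cJ$ be an $r$-set of nodes with $r_e$ nodes in rack $e$. We require $(\Phi_j)_{j\in\cJ}$ to be injective. To see that this is possible, apply \eqref{eq:rado} with $n_e=r_el$, where $A_e$ is the space of linear functionals on $D_{[\bn]}$ that depend only on $x_e$. We have $\dim\sum_{e\notin\cQ}A_e=\dim D_{[\bn]}-\dim D_{\cQ}$ and $\sum_{e\in\cQ}r_e\ge|\cQ|u-k$. By \eqref{eq:DQ}, the minimum is $\dim D_{[\bn]}$. The chosen functionals serve as the rows of the $P_j$ with $j\in\cJ$.

For a host $i$ and a helper set $\cR$, property (T2) gives a subspace $W'\subset D_{\cR\cup\{i\}}$ of dimension $hl$ that projects injectively to $X_i$ and has its other components in the $S_e$. For each failed set $\cF$, we require $(\Phi_j)_{j\in\cF}$ to be injective on $W'$. This condition can clearly be met on its own.

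A generic choice of the $P_j$ meets all the conditions. By Lemma~\ref{le:complete}, the image of $\Phi$ lies in the dual of an MDS code. Each $\Phi(W')$ is a repair space that requires at most $hl/\bs$ symbols per helper rack.
\end{proof}

Our templates adapt the cascade codes of Elyasi and Mohajer \cite{cascade}, in the multilinear form given by Duursma, Li and Wang \cite{moulin}. The map $\nabla$ and the use of tensor powers of $V$ below are taken from \cite{moulin}. Our goal differs from theirs: $\bk$ of the spaces need not span $M$, and we want as few relations as possible among $\bk+1$ of them.

Let $U=F^{\bd}$ and $p_e=(1,\xi_e,\dots,\xi_e^{\bd-1})$, where $\xi_1,\dots,\xi_{\bn}\in F$ are distinct. Let $U_{\cQ}$ be the span of the $p_e$ with $e\in\cQ$, and let $V$ be the span of the last $\bs-1$ unit vectors. Any $\bd$ of the $p_e$ form a basis, and $U=U_{\cQ}\oplus V$ whenever $|\cQ|=\bk$. Write $\Lambda^m$ for the $m$th exterior power of $U$.

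Given vector spaces $G_0,\dots,G_{\bd}$, put
\[
Y=\bigoplus_mG_m\otimes\Lambda^m,\qquad R=\bigoplus_mG_m\otimes\Lambda^{m+1}.
\]
Let $Y_i\subset Y$ and $R_i\subset R$ be spanned by the elements of the form $g\otimes(p_i\wedge\omega)$. Define $\nabla\colon R\to U\otimes Y$ by
\[
\nabla(g\otimes x_0\wedge\dots\wedge x_m)=\sum_{a=0}^m(-1)^a\,x_a\otimes g\otimes(x_0\wedge\dots\wedge\widehat{x_a}\wedge\dots\wedge x_m).
\]

\begin{construction}\label{con:ext}
Let $J\colon R\to U\otimes Y$ be a linear map with $J(R_i)\subset U\otimes Y_i$ for all $i$. Let $M=(U\otimes Y)/(\nabla-J)R$, and let $X_e$ be the image of $p_e\otimes Y$ in $M$. For host $i$, let $S_e$ be the image of $p_e\otimes Y_i$.
\end{construction}

For any $\bd$ helpers, $\sum_eS_e$ is the image of $U\otimes Y_i$. Moreover,
\begin{equation}\label{eq:homotopy}
(\nabla-J)(g\otimes p_i\wedge\omega)\equiv p_i\otimes g\otimes\omega\pmod{U\otimes Y_i}.
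\end{equation}
Hence $X_i\subset\sum_eS_e$. For $|\cQ|\le\bk+1\le\bd$, the kernel of the map $\bigoplus_{e\in\cQ}p_e\otimes Y\to M$ is the image under $\nabla-J$ of
\[
K_{\cQ}=\{\chi\in R\mid(\nabla-J)\chi\in U_{\cQ}\otimes Y\}.
\]
So we obtain an $(\bs\sigma,\sigma,\delta)$-template provided that $\dim Y=\bs\sigma$, that $\dim Y_i=\sigma$, and that (T1) holds with $K_{\cQ}$ in place of $D_{\cQ}$.

\begin{theorem}\label{thm:beyond}
Over every sufficiently large field, a linear rack-aware MSR code for $h$ failed nodes exists in each of the following cases, with the stated node size:
\begin{enumerate}
\item[(a)] $h(1-\rho^{\bk+1})\le\eta$, with $l=\bs^{\bd}$;
\item[(b)] $\bs=2$ and $h(1-\rho^{\bk})\le\eta$, with $l=2^{\bk}$;
\item[(c)] $\bk=2$ and $h(1-\rho^{\bk})\le\eta$, with $l=\bs^2$;
\item[(d)] $h\bk\le\bs\eta$ and $h\bd\le\bs u$, with $l=\bs$.
\end{enumerate}
In particular, if $\min\{\bk,\bs\}\le2$, then a rack-aware MSR code for $h$ failed nodes exists if and only if \eqref{eq:range} holds.
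\end{theorem}

\begin{proof}
In each case we give a template and apply Lemma~\ref{le:lift}. The condition $J(R_i)\subset U\otimes Y_i$ will be immediate from the definition of $J$.

(a) Let $G_m=V^{\otimes(\bd-m)}$. By the binomial theorem, $\dim Y=\bs^{\bd}$ and $\dim Y_i=\bs^{\bd-1}$. Write $\chi\in R$ as $(\chi_1,\dots,\chi_{\bd})$, where
\[
\chi_m\in G_{m-1}\otimes\Lambda^m=V\otimes G_m\otimes\Lambda^m\subset U\otimes G_m\otimes\Lambda^m ,
\]
and let $J$ be this inclusion. Set $\chi_0=\chi_{\bd+1}=0$. Then $\chi\in K_{\cQ}$ if and only if
\begin{equation}\label{eq:chain}
\nabla\chi_{m+1}-\chi_m\in U_{\cQ}\otimes G_m\otimes\Lambda^m,\qquad m=0,\dots,\bd .
\end{equation}
If $|\cQ|=\bk$, then $V\cap U_{\cQ}=0$, and descending induction on $m$ gives $\chi=0$.

Let $|\cQ|=\bk+1$. Then $V\cap U_{\cQ}$ is a line $F\kappa$. Write $V=F\kappa\oplus V'$, let $\pi\colon U\to V'$ be the projection along $U_{\cQ}$, and let $\nabla'$ be $\nabla$ followed by $\pi$ on the first factor. For $m\ge1$, condition \eqref{eq:chain} says that
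\[
\chi_m=\kappa\otimes\tau_m+\nabla'\chi_{m+1}\quad\text{for some }\tau_m\in G_m\otimes\Lambda^m .
\]
Thus the $\tau_m$ determine $\chi$. For $m=0$, it says that
\[
0=\nabla'\chi_1=\sum_{m\ge1}(\nabla')^m(\kappa\otimes\tau_m)\quad\text{in }V^{\otimes(\bd+1)}.
\]
The $m$th term lies in $(V')^{\otimes m}\otimes\kappa\otimes V^{\otimes(\bd-m)}$. These subspaces are independent, so every term is zero.

Up to sign, $(\nabla')^m$ acts on the factor $\Lambda^m$ as the surjection $\Lambda^m\pi\colon\Lambda^m\to\Lambda^mV'$ followed by the antisymmetrization map $\Lambda^mV'\to(V')^{\otimes m}$. The latter is injective in every characteristic. Hence $\tau_m\in G_m\otimes\ker\Lambda^m\pi$, and
\[
\dim K_{\cQ}\le\sum_{m=0}^{\bd}(\bs-1)^{\bd-m}\Big(\binom{\bd}{m}-\binom{\bs-2}{m}\Big)
=\bs^{\bd}-(\bs-1)^{\bk+1}\bs^{\bs-2}=\bs^{\bd}(1-\rho^{\bk+1}).
\]

(b) Here $\bd=\bk+1$ and $V$ is a line $F\kappa$. Let $G_m=F$ for odd $m$ and $G_m=0$ for even $m$. Then $\dim Y=2^{\bk}$, $\dim Y_i=2^{\bk-1}$ and $\dim R=2^{\bk}-1$. Let $J\chi=\kappa\otimes(\kappa\wedge\chi)$.

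For $|\cQ|=\bk$, let $\iota$ be contraction with the functional on $U$ that vanishes on $U_{\cQ}$ and takes the value $1$ at $\kappa$. Let $\varepsilon$ be left exterior multiplication by $\kappa$. Then $\chi\in K_{\cQ}$ means $(\iota-\varepsilon)\chi=0$. Since $\iota^2=\varepsilon^2=0$ and $\iota\varepsilon+\varepsilon\iota=1$, we have $(\iota-\varepsilon)^2=-1$. So $K_{\cQ}=0$. For $|\cQ|=\bk+1$ we have $\dim K_{\cQ}\le\dim R=2^{\bk}(1-\rho^{\bk})$.

(c) Here $\bd=\bs+1$. Let $G_1=V$, $G_{\bd}=F$, and $G_m=0$ otherwise. Then $\dim Y=\bs^2$, $\dim Y_i=\bs$ and $R=V\otimes\Lambda^2$. Let $\zeta$ span $\Lambda^{\bs-1}V$, and put
\[
J(g\otimes\omega)=g\otimes(\omega\wedge\zeta)\in U\otimes\Lambda^{\bd}.
\]
The maps $\nabla$ and $J$ take values in different summands of $U\otimes Y$. Also, $\nabla\chi\in U_{\cQ}\otimes Y$ if and only if $\chi\in V\otimes\Lambda^2U_{\cQ}$. So $K_{\cQ}$ is the kernel of the map $V\otimes\Lambda^2U_{\cQ}\to(U/U_{\cQ})\otimes\Lambda^{\bd}$ induced by $J$. For $|\cQ|\in\{2,3\}$ this map is onto, because $U=U_{\cQ'}\oplus V$ for every pair $\cQ'\subset\cQ$. Hence
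\[
\dim K_{\cQ}=(\bs-1)\binom{|\cQ|}{2}-(\bs+1-|\cQ|).
\]
This is $0$ for $|\cQ|=2$, and $2\bs-1=\bs^2(1-\rho^2)$ for $|\cQ|=3$.

(d) This is a variant of the product-matrix construction \cite{rsk}. Let $G_1=F$, all other $G_m=0$, and $J=0$, so that $Y=U$ and $\dim Y_i=1$. Replace $R=\Lambda^2$ by its subspace $V\wedge U$. Then $K_{\cQ}=(V\wedge U)\cap\Lambda^2U_{\cQ}$ is the kernel of the surjection $\Lambda^2U_{\cQ}\to\Lambda^2(U/V)$. Its dimension is $0$ for $|\cQ|=\bk$ and $\bk$ for $|\cQ|=\bk+1$. By \eqref{eq:homotopy} with $\omega\in V$, the sum $\sum_eS_e$ contains the image of $p_i\otimes(V+Fp_i)$, which has dimension $\bs$. We obtain a $(\bd,1,\bk)$-template.

For $\bk=1$ we have $\bd=\bs$, and the conditions in (d) reduce to \eqref{eq:range}. Together with (b), (c) and Theorem~\ref{thm:range}, this proves the last claim.
\end{proof}

It is natural to guess that \eqref{eq:range} is sufficient for all parameters. For linear codes this is false, as we show in Appendix~\ref{app:strict}.

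\begin{proposition}\label{prop:strict}
If $\bk\ge3$ and $\bs\ge3$, then every linear rack-aware MSR code for $h$ failed nodes with linear repair schemes satisfies $h(1-\rho^{\bk})<\eta$.
\end{proposition}

\section{Concluding remarks}\label{sec:con}

Optimal access is attainable for every $h\le u-v$, and when $\bk\ge\bs\ln(u-v+1)$ no larger $h$ allows even optimal bandwidth. For smaller $\bk$, two gaps remain. If $\bk,\bs\ge3$, the largest ratio $h/\eta$ that allows optimal bandwidth lies between $1/(1-\rho^{\bk+1})$ and $1/(1-\rho^{\bk})$, and we have not determined it. For optimal access, there is a gap between Theorem~\ref{thm:oa-beyond} and the necessary conditions in Theorems~\ref{thm:range} and~\ref{thm:size}(b).

Apart from Theorem~\ref{thm:small}, our constructions use generic coefficients from large fields, and explicit versions would be useful. We also do not know whether Theorem~\ref{thm:bw} holds for nonlinear codes.

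\appendices

\section{Proof of Lemma~\ref{le:local}}\label{app:local}

Treat the permitted entries of the $B_p$ as variables. The eigenvalues of $B_p$ are its diagonal entries. So invertibility and each instance of (i)--(iii) say that a certain polynomial over $F$ does not vanish. The number and the degrees of these polynomials are bounded in terms of $u$ and $\bs$. It suffices to show that each of them is nonzero, and we may do so over the algebraic closure of $F$.

For invertibility, (i) and (ii), take $B_p=\xi_pI$ with the $\xi_p^u$ distinct and nonzero. The matrix in (ii) is then the Kronecker product of an invertible Vandermonde matrix with $I$.

For (iii), let $T$ be the identity matrix with its $p$th column replaced by the all-one vector. Take $B_p=T^{-1}\mathrm{diag}(\xi_1,\dots,\xi_\theta)T$. It has the required shape, since $T\epsilon_a=\epsilon_a$ for $a\ne p$. After applying $T$ to each component, the vectors in (iii) become the columns of the matrix $[(\lambda^g\xi_a)^\tau]$, with rows indexed by $(a,g)\in[\theta]\times\cG$ and columns by $\tau\in\cE$. By Laplace expansion, its determinant is
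\[
\sum_{(\cE_1,\dots,\cE_\theta)}\pm\prod_{a=1}^{\theta}\xi_a^{\sum_{\tau\in\cE_a}\tau}\det[\lambda^{g\tau}]_{g\in\cG,\,\tau\in\cE_a},
\]
where the sum is over the ordered partitions of $\cE$ into $h$-sets. The lexicographically largest monomial in the $\xi_a$ arises from exactly one partition: $\cE_1$ consists of the $h$ largest elements, $\cE_2$ of the next $h$, and so on. Since $h\mid\eta$, each of these sets consists of consecutive integers. The corresponding determinants are therefore nonzero multiples of the Vandermonde determinant of the distinct elements $\lambda^g$, $g\in\cG$. So this monomial has a nonzero coefficient.\hfill$\square$

\section{Proof of Proposition~\ref{prop:strict}}\label{app:strict}

Use the notation of Section~\ref{sec:bounds}, and suppose that $h(1-\rho^{\bk})=\eta$. Then all the averaged inequalities in the proof of Theorem~\ref{thm:range} are tight, and so is every instance of \eqref{eq:step}. We have $H(m_e^{\cI})=\dim\sum_{i\in\cI}S_e^i$. For $|\cI|=\bk$ this equals $\eta l$. For $|\cI|<\bk$ it does not depend on $e$, by \eqref{eq:direct}. Induction using \eqref{eq:step} therefore gives
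\begin{equation}\label{eq:tight}
\dim\sum_{i\in\cI}S_e^i=hl(1-\rho^{|\cI|}),\qquad|\cI|\le\bk,\ e\notin\cI .
\end{equation}
For $|\cI|=\bk$, equation \eqref{eq:direct} and a comparison of dimensions show that this sum is the projection of the space of all dual codewords supported on $\cI\cup\{e\}$. By \eqref{eq:direct}, $W_e$ is spanned by codewords with supports of this form. Hence
\begin{equation}\label{eq:cover}
\pi_e(W_e)\subset\sum_{i\ne e}S_e^i .
\end{equation}

\emph{Reduction to $\bs+3$ racks.} Fix a set $\cB$ of $\bk-3$ racks. Pass to the quotient of $D$ by $\sum_{b\in\cB}W_b$ and, for each of the other $\bs+3$ racks $e$, to the quotient of its coordinate space by $\sum_{b\in\cB}S_e^b$. The maps $\pi_{\cT}$ remain injective by \eqref{eq:direct}, and \eqref{eq:direct} and \eqref{eq:cover} still hold.

The map $\pi_e$ also remains injective on $W_e$. Indeed, by \eqref{eq:direct} and \eqref{eq:tight}, the space $W_e\cap\sum_{b\in\cB}W_b$ has dimension $hl(1-\rho^{\bk-3})$, so $\pi_e$ maps it onto $\sum_{b\in\cB}S_e^b$.

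We keep the same notation for the images in the quotients, and measure dimensions in units of $hl\rho^{\bk-3}/\bs^3$. Then $\dim W_e=\bs^3$, and for each $e$ any $p\le3$ of the spaces $S_e^i$ span a space of dimension $\bs^3(1-\rho^p)$. Below, $a,b,c,d,e$ are distinct racks, and multiple indices denote intersections, as in $S_e^{ab}=S_e^a\cap S_e^b$ and $W_{abc}=W_a\cap W_b\cap W_c$.

\emph{The intersections.} We have $\dim(S_e^a+S_e^b)=\bs^3-\bs(\bs-1)^2$. Modulo this sum, each of the other $\bs$ spaces $S_e^c$ has dimension $(\bs-1)^2$. By \eqref{eq:cover} they are independent modulo this sum, so $S_e^{cd}\subset S_e^a+S_e^b$.

Next, $\dim S_e^{ab}=\bs$, and $S_e^c\cap(S_e^a+S_e^b)$ has dimension $2\bs-1$ and contains $S_e^{ac}+S_e^{bc}$. So $\dim S_e^{abc}\ge1$. By \eqref{eq:direct}, $\dim W_{abc}=\sum_e\dim S_e^{abc}\ge\bs$, while $\pi_a$ embeds $W_{abc}$ in $S_a^{bc}$. Therefore $\dim S_e^{abc}=1$, $\pi_a(W_{abc})=S_a^{bc}$, and $S_e^c\cap(S_e^a+S_e^b)=S_e^{ac}+S_e^{bc}$. It follows that
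\begin{equation}\label{eq:exchange}
S_e^{cd}\subset S_e^{ac}+S_e^{bc},\qquad W_{ecd}\subset W_{eac}+W_{ebc}.
\end{equation}

\emph{The contradiction.} Put $Z_e^c=\sum_dS_e^{cd}$, $L_e=\sum_{c,d}W_{ecd}$ and $L=\sum_eL_e$. By \eqref{eq:exchange}, $\dim Z_e^c=2\bs-1$ and $\pi_e(L_e)=Z_e^a+Z_e^b$. Since $Z_e^a\cap Z_e^b=S_e^{ab}$, we get $\dim L_e=3\bs-2$. Again by \eqref{eq:exchange}, $L=L_a+L_b$. The intersection $L_a\cap L_b$ contains $\sum_cW_{abc}$, which is isomorphic to $Z_a^b$. So $\dim L\le4\bs-3$.

Let $K_e=L\cap\ker\pi_e$. Since $K_e\cap L_e=0$, we have $\dim K_e\le\bs-1$. For $a\ne e$ we have $\pi_e(L_a)\subset Z_e^a$, so $\dim(K_e\cap L_a)\ge\bs-1$. Thus $K_e$ has dimension $\bs-1$ and lies in $L_a$ for every $a\ne e$. Consequently $K_a\cap\sum_{e\ne a}K_e\subset K_a\cap L_a=0$, and the $\bs+3$ spaces $K_e$ are independent. This gives $(\bs+3)(\bs-1)\le4\bs-3$, that is, $\bs\le2$, a contradiction.\hfill$\square$

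\end{document}
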